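\documentclass{amsproc}
\usepackage{amssymb,mathtools}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\dif}{{\mathfrak d}}
\newcommand{\frb}{{\mathfrak b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{myremark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hilbert modular threefolds of general type]{A short proof of general type for Hilbert modular threefolds of small genus}
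\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logan showed that most Hilbert modular threefolds of geometric genus $0$ or $1$ are of general type, by a machine computation of volumes of unions of polytopes attached to their cusps. We deduce his theorem from a single inequality between standard invariants of the cubic field, which can be checked by hand. The proof uses the inequality of the arithmetic and geometric means and restriction to the diagonal. It also settles the discriminants $469$, $697$ and $788$, which he left open.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Kodaira dimension of Hilbert modular threefolds of level $1$, and we first fix notation for these varieties, following \cite[Chapter I]{vdg}. Let $K$ be a totally real cubic field of discriminant $D$ and let $A$ be a fractional ideal. Consider the matrices $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ with $a,d\in\O_K$, $b\in A^{-1}$, $c\in A$ whose determinant is a totally positive unit. Modulo scalars they form a group $\PGL^+(\O_K\oplus A)$, and those of determinant $1$ give a subgroup $\PSL(\O_K\oplus A)$. Both groups act on the product $\HH^3$ of three upper half-planes. We write $\hat H_{K;A}$ and $H_{K;A}$ for the respective quotients, compactified by their cusps. They depend only on the narrow class of $A$, and we drop $A$ when this class is trivial.

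A threefold is \emph{of general type} if the dimension $P_q$ of the space of $q$-canonical forms on a resolution is not $o(q^3)$. Its \emph{geometric genus} is $p_g=P_1$. If $\hat H_{K;A}$ is of general type, then so is its finite cover $H_{K;A}$.

\subsection{Previous results}
Kn\"oller \cite{knoller} described the conditions, on Fourier coefficients, under which a modular form gives a pluricanonical form. Their number is called the \emph{defect}. He and Grundman \cite{gr-dcs,gr-ds} studied it for special families of fields whose cusps had been resolved by Thomas and Vasquez \cite{tv}. Tsuyumine \cite{tsuyumine} bounded it for every field in terms of the regulator, but his bound is too weak for the fields with $p_g(H_K)\le1$. For those fields Logan proved the following.

\begin{thm}[{\cite[Section 1.2]{logan}}]\label{thm:logan}
Suppose that $p_g(H_K)\le1$. If $D\ge473$ and $D\ne697,788$, then $H_K$ is of general type. If $A$ is not narrowly principal and $D\ne229$, then $H_{K;A}$ is of general type.
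\end{thm}

His proof finds the leading term of the defect exactly. He develops algorithms that construct a fundamental cone for the units, list the elements he calls reducers (up to $4708$ for one cusp), and measure the union of the associated polytopes. These are then run for each field and each narrow class.

\subsection{Summary of results}
We give a short proof of a statement that contains Theorem~\ref{thm:logan}.

\begin{thm}\label{thm:main}
Let $K$ be a totally real cubic field with $p_g(H_K)\le1$.
\begin{enumerate}
\item If $D\ge469$, then $\hat H_K$ and $H_K$ are of general type.
\item If $A$ is not narrowly principal and $D\ne229$, then $\hat H_{K;A}$ and $H_{K;A}$ are of general type.
\end{enumerate}
\end{thm}

For $D=469,697,788$ it was known that $H_K$ has positive Kodaira dimension \cite{gr-dcs,logan}. Like Logan's proof, ours ends by going through the known list of fields with $p_g\le1$. Here that step consists of substituting tabulated invariants into the inequality of Proposition~\ref{prop:criterion}, which handles all $A$ at once.

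\subsection{Method}
We first recall the classical reduction to a counting problem.

\begin{notation}
From now on $K$ has class number $1$ and $D>81$; this covers all the fields in Theorem~\ref{thm:main} (see Section~\ref{sec:results}). Let $R$ be the regulator, $\dif$ the different, $h^+$ the narrow class number, and $U$ the group of totally positive units. We embed $K$ in $\R^3$ and put $\tr x=x_1+x_2+x_3$ and $N(x)=x_1x_2x_3$ for $x\in\R^3$. We write $x\gg0$ if all $x_i>0$, and $e(t)=e^{2\pi it}$.
\end{notation}

Let $M_{2q}$ be the space of modular forms of parallel weight $2q$ for the group $\Gamma=\PGL^+(\O_K\oplus A)$, that is, of holomorphic functions $f$ on $\HH^3$ such that $f\cdot(dz_1\wedge dz_2\wedge dz_3)^{\otimes q}$ is $\Gamma$-invariant. The index of $\PSL(\O_K\oplus A)$ in $\Gamma$ is $h^+$. Hence Siegel's volume formula \cite[IV.1]{vdg} and Shimizu's dimension formula \cite[Theorem 11]{shimizu} give
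\begin{equation}\label{eq:dim}
\dim M_{2q}=\left(\frac{-2\zeta_K(-1)}{h^+}+o(1)\right)q^3 .
\end{equation}
There is one cusp. Its stabilizer consists of the maps $z\mapsto uz+m$ with $u\in U$ and $m\in A^{-1}$. Each $f\in M_{2q}$ has an expansion $\sum a_\nu e(\tr\nu z)$ over $\nu=0$ and the totally positive $\nu\in A\dif^{-1}$, and $a_{u\nu}=a_\nu$ for $u\in U$ \cite[I.6]{vdg}.

\begin{defn}
Let $\Lambda_q$ consist of $0$ and of the totally positive $\nu\in A\dif^{-1}$ such that $\tr\nu m<q$ for some totally positive $m\in A^{-1}$. The $q$th \emph{defect} $\delta(q)$ is the number of $U$-orbits in $\Lambda_q$.
\end{defn}

\begin{lem}[{cf.\ \cite[S\"atze 2.0, 2.4]{knoller}}]\label{lem:extend}
If $f\in M_{2q}$ has $a_\nu=0$ for all $\nu\in\Lambda_q$, then $f$ defines a $q$-canonical form on a resolution of $\hat H_{K;A}$. In particular $P_q(\hat H_{K;A})\ge\dim M_{2q}-\delta(q)$.
\end{lem}

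\begin{proof}
The cusp has a toroidal resolution \cite{ehlers} whose charts correspond to certain $\Z$-bases $m_1,m_2,m_3\gg0$ of $A^{-1}$. In the coordinates $t_j$ of such a chart, $e(\tr\nu z)=\prod t_j^{\tr\nu m_j}$, and $dz_1\wedge dz_2\wedge dz_3$ is a constant times $dt_1\wedge dt_2\wedge dt_3/t_1t_2t_3$. So the form is regular there.

At fixed points we use the Reid--Tai criterion \cite[Section 3]{tai}: if each nontrivial element of a finite group $F\subset\GL_3(\C)$ has eigenvalues $e(s_j)$ with $0\le s_j<1$ and $\sum s_j\ge1$, then $F$-invariant pluricanonical forms near $0$ extend to a resolution of $\C^3/F$. Let $\gamma\in\Gamma$ have finite order $r>1$. Its eigenvalues at its fixed point are primitive $r$th roots of unity, so it is enough to show that $r\le3$. If $\gamma$ is represented by a matrix of trace $\tau$ and determinant $u$, then $\tau^2/u=2+\omega+\omega^{-1}$ for a primitive $r$th root of unity $\omega$. As $D\ne49,81$, this forces $r\in\{2,3,4,6\}$. The cases $r=4,6$ would give $N(\tau)^2=8,27$, which is impossible.
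\end{proof}

The rest of the proof has two steps. In Section~\ref{sec:defects} we bound $\delta(q)$ in terms of $R$ and the ideals of norm at most $4$. This gives away a little compared with the exact value. In Section~\ref{sec:diagonal} we make up for the loss by showing that, when $A=\O_K$ and $q$ is large, more than $0.57q^3$ of the conditions follow from the others.

\section{Defects}\label{sec:defects}

If $\tr\nu m$ is small, then so is $N(\nu)N(m)$. Using only the resulting bound on $N(\nu)$ gives Tsuyumine's estimate \cite[Lemma 5]{tsuyumine}. We divide his main term by $5$ by counting separately the $\nu$ that come from an $m$ with $N(mA)\le4$. This requires one volume, which does not depend on $K$.

\begin{lem}\label{lem:volume}
For $0<t<1$ let
\[
G(t)=\vol\{x\in\R^3: x\gg0,\ \tr x\le3,\ N(x)\ge t\}.
\]
With $b=2\pi/\sqrt3$ we have
\[
G(t)\le b\,(1-t+t\log t)+\left(\tfrac92-b\right)(1-t^2+2t\log t).
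\]
In particular, for $k=1,2,3,4$ the number $G(k/5)/k$ is at most $2.011$, $0.471$, $0.121$, $0.021$ respectively.
\end{lem}

\begin{proof}
For $0\le t\le1$ let $S(t)$ be the area, for the measure $dx_1\,dx_2$, of the set of $x\gg0$ with $\tr x=3$ and $N(x)\ge t$. Thus $S(0)=9/2$. For fixed $x_1\in(0,3)$ the coordinate $x_2$ runs over an interval of length $\sqrt{(3-x_1)^2-4t/x_1}$, where the square root of a negative number is read as $0$. Put $x_1=4\sin^2(\pi/6+\varphi)$, so that $x_1(3-x_1)^2=4\cos^23\varphi$. Then
\begin{align*}
S(t)&=8\int_{-\pi/6}^{\pi/6}\sqrt{\cos^23\varphi-t}\,\cos(\pi/6+\varphi)\,d\varphi\\
&=4\sqrt3\int_{-1}^1\sqrt{1-t-y^2}\;\sigma'(y)\,dy ,
\end{align*}
where we have dropped the odd part of the integrand and put $y=\sin3\varphi$ and $\sigma(y)=\sin\varphi$. The odd function $\sigma$ is analytic for $|y|<1$, and the identity $\sigma=y/3+4\sigma^3/3$ shows inductively that its Taylor coefficients are nonnegative. Integrating term by term gives $S(t)=\sum_{j\ge1}b_j(1-t)^j$ with all $b_j\ge0$. Here $b_1=4\sqrt3\cdot\frac13\cdot\frac\pi2=b$ and $\sum b_j=S(0)=9/2$. Therefore
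\[
S(t)\le b(1-t)+\left(\tfrac92-b\right)(1-t)^2 .
\]
Slicing by the planes $\tr x=3r^{1/3}$ gives $G(t)=\int_t^1S(t/r)\,dr$, and the bound follows by integration.
\end{proof}

\begin{prop}\label{prop:defect}
Let $n_k(A)$ be the number of integral ideals of norm $k$ in the narrow class of $A$, and put
\[
W(A)=2.011\,n_1(A)+0.471\,n_2(A)+0.121\,n_3(A)+0.021\,n_4(A).
\]
Then
\[
\delta(q)\le\frac{\sqrt D}{27}\left(\frac{4R}{5h^+}+W(A)+o(1)\right)q^3 .
\]
\end{prop}

\begin{proof}
The orbit of a nonzero $\nu\in\Lambda_q$ is determined by the integral ideal $\frb=\nu\dif A^{-1}$, which lies in a fixed narrow class. A narrow class contains $(4R/(h^+\sqrt D)+o(1))T$ integral ideals of norm at most $T$ \cite[VI, \S3]{lang}. So the orbits with $N(\frb)\le Dq^3/135$ contribute at most the first term.

Suppose that $N(\frb)>Dq^3/135$. Choose $m\gg0$ in $A^{-1}$ with $\tr\nu m<q$, and put $k=N(mA)$ and $x=3\nu m/q$. Then
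\begin{equation}\label{eq:region}
x\gg0,\qquad\tr x<3,\qquad N(x)=\frac{27kN(\frb)}{Dq^3}>\frac k5 .
\end{equation}
The inequality of the means gives $N(x)<1$, so $k\le4$. For each $k$ there are $n_k(A)$ possibilities for the ideal $mA$. After replacing $(\nu,m)$ by $(u\nu,u^{-1}m)$ for some $u\in U$, we may assume that $m$ depends only on this ideal. Now $\nu$ is determined by $x$, which lies in the bounded convex region \eqref{eq:region} and in the lattice $(3/q)\,mA\dif^{-1}$ of covolume $27k/(q^3\sqrt D)$. The number of such points is
\[
\frac{\sqrt D}{27}\left(\frac{G(k/5)}k+o(1)\right)q^3 .
\]
Summing over the ideals $mA$ and using Lemma~\ref{lem:volume} completes the proof.
\end{proof}

\section{Relations from the diagonal}\label{sec:diagonal}

In this section $A=\O_K$ and $D\ge469$. The subgroup $\SL_2(\Z)$ preserves the diagonal of $\HH^3$, and this forces linear relations among Fourier coefficients. The Taylor expansion argument that gives them is familiar from Jacobi forms \cite[\S3]{ez} and from Aoki's upper bounds for dimensions of spaces of Hilbert modular forms \cite{aoki}. We use it to obtain a lower bound.

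\begin{lem}\label{lem:taylor}
Let $f\in M_{2q}$ be nonzero, and let $n$ be the least trace of a $\nu$ with $a_\nu\ne0$. Then $\sum_{\tr\nu=n}a_\nu P(\nu)=0$ for every polynomial $P$ on $\R^3$ of degree less than $6n-3q$.
\end{lem}

\begin{proof}
Let $\partial^I f$ be a partial derivative, of least possible order $j$, that does not vanish identically on the diagonal. For $\gamma\in\SL_2(\Z)$, apply $\partial^I$ to the equation $f(\gamma z)=\prod(cz_i+d)^{2q}f(z)$ and restrict to the diagonal. The terms involving lower derivatives vanish, and we find that
\[
(\partial^If)(\tau,\tau,\tau)=(2\pi i)^j\sum_\nu a_\nu\nu^I e(\tau\tr\nu)
\]
is a nonzero modular form of weight $6q+2j$ for $\SL_2(\Z)$. It vanishes to order at least $n$ at $\infty$, so $6q+2j\ge12n$ by the valence formula. Thus all derivatives of $f$ of order less than $6n-3q$ vanish on the diagonal. Taking their coefficients of $e(n\tau)$ proves the lemma.
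\end{proof}

To exploit these relations we need many exponents that are inequivalent under $U$. We take them from the triangles
\[
\Delta_n=\{x\in\R^3:\tr x=n,\ x_1,x_2,x_3\ge n/7\}\qquad(n\ge1).
\]

\begin{lem}\label{lem:minimal}
If $x\in\Delta_n$ and $1\ne u\in U$, then $\tr ux>\tr x$.
\end{lem}

\begin{proof}
Number the conjugates of $u$ so that $0<u_1<u_2<u_3$, and put $s=u_3+u_2$ and $d=u_3-u_2$. Then
\[
\sqrt D\le(u_2-u_1)(u_3-u_1)(u_3-u_2)<u_2u_3d=\frac{d(s^2-d^2)}4\le\frac{s^3}{6\sqrt3}.
\]
Since $D>432$ we get $s>6$, so the integer $\tr u$ is at least $7$. Hence $\tr ux>(n/7)\tr u\ge n$.
\end{proof}

\begin{lem}\label{lem:staircase}
There are linear forms $X,Y$ on $\R^3$, giving coordinates on each plane $\tr x=n$, with the following property. For integers $n\ge28$ and $1\le k\le9n/4$, there are distinct integers $X_1,\dots,X_k$ such that the line $X=X_i$ contains at least $i$ points of $\Delta_n\cap\dif^{-1}$.
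\end{lem}

\begin{proof}
The map $x\mapsto(x_1-x_3,x_2-x_3)$ identifies $\O_K/\Z$ with a plane lattice of covolume $\sqrt D$. The function $\max x_i-\min x_i$ is a norm on this plane, and its unit ball is a hexagon of area $3$. Let $\alpha\in\O_K$ give a shortest nonzero lattice vector, of length $w$. Minkowski's theorem gives $3w^2\le4\sqrt D$, and the discriminant of $\alpha$ gives $\sqrt D\le\prod_{i<j}|\alpha_i-\alpha_j|\le w^3/4$. Since $\sqrt D>64/3$, it follows that
\begin{equation}\label{eq:width}
w>4,\qquad \sqrt D/w>4 .
\end{equation}

A shortest vector is primitive, so $\O_K$ has a basis $1,\alpha,\beta$. Put $X=\tr\alpha x$ and $Y=\tr\beta x$. In these coordinates the points of $\dif^{-1}$ of trace $n$ form $\Z^2$, and $\Delta_n$ is a translate of $4n/7$ times the triangle with vertices $(\alpha_i,\beta_i)$. The latter has width $w$ and area $\sqrt D/2$, so its longest vertical chord has length $\sqrt D/w$. By \eqref{eq:width}, the width and the longest vertical chord of $\Delta_n$ both exceed $16n/7\ge k+1$.

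By similar triangles, for $1\le i\le k$ the vertical chords of $\Delta_n$ of length at least $i$ fill out an interval of values of $X$ of length at least $k+1-i$. This interval contains at least $k+1-i$ integers, so we can choose distinct integers $X_k,X_{k-1},\dots,X_1$ from these intervals in turn. The chord over $X_i$ contains at least $i$ points of $\Z^2$.
\end{proof}

Sets with $1,2,\dots,k$ points on $k$ lines are those of Radon's interpolation scheme \cite{radon}. We reproduce the interpolation argument in the next proof.

\begin{prop}\label{prop:gain}
For all large $q$ we have
\[
P_q(\hat H_K)\ge\dim M_{2q}-\delta(q)+0.57\,q^3 .
\]
\end{prop}

\begin{proof}
Let $q\ge56$. For $q/2<n<q$ put $k_n=\min(6n-3q,\lfloor9n/4\rfloor)$. Using Lemma~\ref{lem:staircase} with $k=k_n$, choose a set $B_n\subset\Delta_n\cap\dif^{-1}$ consisting of exactly $i$ points on the line $X=X_i$ for each $i\le k_n$. Let $B=\bigcup B_n$. Taking $m=1$ shows that $B\subset\Lambda_q$. By Lemma~\ref{lem:minimal}, each element of $B$ is the unique element of least trace in its orbit. So $UB$ consists of $\#B=\sum k_n(k_n+1)/2$ orbits, and
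\[
\lim_{q\to\infty}\frac{\#B}{q^3}=\frac12\int_{1/2}^{4/5}(6t-3)^2\,dt+\frac12\int_{4/5}^1\left(\frac{9t}4\right)^2dt=\frac{459}{800}>0.57 .
\]
Impose on $f\in M_{2q}$ the $\delta(q)-\#B$ linear conditions that $a_\nu=0$ for $\nu\in\Lambda_q\setminus UB$. By Lemma~\ref{lem:extend}, it suffices to show that then $a_\nu=0$ on $B$ as well.

If not, the least trace $n$ of a $\nu$ with $a_\nu\ne0$ is less than $q$. Every $\nu$ of trace $n$ with $a_\nu\ne0$ lies in $\Lambda_q$, hence in $UB$. It also has least trace in its orbit, so it lies in $B_n$. Among these $\nu$ choose one, say $\mu$, lying on the line $X=X_i$ with $i$ as small as possible. Let $Y_1,\dots,Y_{i-1}$ be the $Y$-coordinates of the other points of $B_n$ on that line, and put
\[
P=\prod_{j=i+1}^{k_n}(X-X_j)\prod_{j=1}^{i-1}(Y-Y_j).
\]
Then $\sum_{\tr\nu=n}a_\nu P(\nu)=a_\mu P(\mu)\ne0$. But $\deg P=k_n-1<6n-3q$, contradicting Lemma~\ref{lem:taylor}.
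\end{proof}

\section{Results at level $1$}\label{sec:results}

The two estimates combine into a numerical criterion.

\begin{prop}\label{prop:criterion}
Let $K$ have class number $1$ and $D\ge469$. Let $n_k$ be the number of ideals of $\O_K$ of norm $k$, and put
\begin{align*}
W&=2.011+0.471\,n_2+0.121\,n_3+0.021\,n_4,\\
C&=\frac{\sqrt D}{27}\left(0.8\,R+h^+W\right)-0.57\,h^+ .
\end{align*}
If $-2\zeta_K(-1)>C$, then $\hat H_{K;A}$ and $H_{K;A}$ are of general type for every $A$.
\end{prop}

\begin{proof}
We claim that
\[
h^+P_q(\hat H_{K;A})\ge\left(-2\zeta_K(-1)-C+o(1)\right)q^3 .
\]
If $A$ is narrowly principal we may take $A=\O_K$. Then $W(A)\le W$, and the claim follows from \eqref{eq:dim} and Propositions \ref{prop:defect} and~\ref{prop:gain}. Otherwise $n_1(A)=0$, so $W(A)\le W-2.011$. Since $2.011\sqrt D/27>0.57$, the claim follows from \eqref{eq:dim}, Lemma~\ref{lem:extend} and Proposition~\ref{prop:defect}.
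\end{proof}

\begin{ex}
The closest case is $D=788$. Here $\O_K=\Z[\theta]$ with $\theta^3-\theta^2-7\theta-3=0$, and $h^+=2$ and $-2\zeta_K(-1)=28/3$. The units $\theta+2$ and $2\theta+1$ have regulator $5.98\ldots$, so $R<6$. The polynomial factors as $(x+1)^3$ modulo $2$ and as $x(x^2-x-1)$ modulo $3$. Hence $n_2=n_3=n_4=1$ and $W=2.624$, and
\[
C<\frac{\sqrt{788}}{27}\,(4.8+5.248)-1.14<9.31<\frac{28}3 .
\]
\end{ex}

We use the enumeration of the cubic fields with $p_g(H_K)\le1$ from \cite[Table~I]{gl}, as reproduced with the values of $h^+$ and $\zeta_K(-1)$ in \cite[Section 6]{logan}. These fields are the $11$ with $D\le469$ and the $36$ with $D\ge473$ that appear in Tables \ref{tab:close} and~\ref{tab:rest}. All have class number $1$, and the only ones with $D<469$ and $h^+>1$ have $D=229$ and $D=257$. The regulators are tabulated in \cite{cs} and \cite[Appendix B.4]{cohen}; we have rounded them up.

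\begin{table}[ht]
\caption{Fields for which we use the factorizations of $2$ and $3$.}\label{tab:close}
\begin{tabular}{|r|l|c|c|c|c|c|}
\hline
$D$&polynomial&$h^+$&$R\le$&$n_2,n_3,n_4$&$C\le$&$-2\zeta_K(-1)$\\ \hline
469&$x^3-x^2-5x+4$&1&3.9&$1,0,2$&3.96&$4$\\
473&$x^3-5x-1$&1&2.9&$0,1,0$&3.02&$10/3$\\
564&$x^3-x^2-5x+3$&1&5.5&$1,2,1$&5.72&$6$\\
568&$x^3-x^2-6x-2$&1&6.1&$2,0,3$&6.40&$20/3$\\
621&$x^3-6x-3$&1&5.5&$1,1,2$&5.94&$20/3$\\
697&$x^3-7x-5$&2&2.8&$0,0,0$&4.99&$16/3$\\
761&$x^3-x^2-6x-1$&2&3.6&$0,1,0$&6.16&$20/3$\\
788&$x^3-x^2-7x-3$&2&6.0&$1,1,1$&9.31&$28/3$\\
892&$x^3-x^2-8x+10$&2&8.4&$2,0,3$&12.97&$40/3$\\
985&$x^3-x^2-6x+1$&2&3.8&$0,0,0$&7.07&$28/3$\\
1016&$x^3-x^2-6x+2$&2&10.2&$2,1,3$&15.91&$52/3$\\
1076&$x^3-8x-6$&2&7.0&$1,1,1$&12.04&$44/3$\\
1129&$x^3-7x-3$&2&6.8&$0,3,0$&11.54&$44/3$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Fields for which the bound $W<4$ is enough.}\label{tab:rest}
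\small
\begin{tabular}{|r|c|c|c|c||r|c|c|c|c|}
\hline
$D$&$h^+$&$R\le$&$C\le$&$-2\zeta_K(-1)$&$D$&$h^+$&$R\le$&$C\le$&$-2\zeta_K(-1)$\\ \hline
733&1&5.4&7.8&$8$&1373&1&9.5&15.4&$68/3$\\
756&1&5.7&8.2&$26/3$&1396&2&8.2&19.1&$64/3$\\
785&1&4.1&7.0&$22/3$&1425&1&6.7&12.6&$58/3$\\
837&1&6.9&9.7&$32/3$&1489&2&3.4&14.2&$16$\\
940&1&9.0&12.2&$44/3$&1492&2&7.7&19.2&$68/3$\\
993&1&5.6&9.4&$34/3$&1573&1&8.5&15.3&$76/3$\\
1101&1&9.2&13.4&$52/3$&1593&2&6.4&18.3&$64/3$\\
1229&2&8.3&17.9&$56/3$&1620&1&10.2&17.6&$86/3$\\
1257&2&6.2&15.9&$16$&1765&2&9.5&23.2&$92/3$\\
1300&1&6.6&11.9&$18$&1825&2&4.5&17.3&$68/3$\\
1345&1&5.0&10.3&$46/3$&1929&2&8.3&22.7&$92/3$\\
1369&1&3.2&8.5&$14$&1937&2&6.6&20.6&$28$\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each polynomial in Table~\ref{tab:close} has discriminant $D$, so $n_2,n_3,n_4$ can be read off from its factorizations modulo $2$ and $3$. In Table~\ref{tab:rest} we use only that $n_2,n_3\le3$ and $n_4\le6$ in any cubic field, whence $W<4$. In every row $C<-2\zeta_K(-1)$. By Proposition~\ref{prop:criterion}, both parts of the theorem hold for $D\ge469$.

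It remains to prove (2) for $D=257$. This field is defined by $x^3-x^2-4x+3$ and has $h^+=2$, $R<2$, $(n_2,n_3,n_4)=(0,1,0)$ and $-2\zeta_K(-1)=4/3$. As $A$ is not narrowly principal, $W(A)\le0.121$. Proposition~\ref{prop:defect} gives $\delta(q)<0.55\,q^3$ for large $q$, while $\dim M_{2q}\sim2q^3/3$. Lemma~\ref{lem:extend} finishes the proof.
\end{proof}

\section{Future work}

Logan observed that for some Hilbert modular surfaces the defect conditions are far from independent, and expected the same for threefolds \cite[Section 8]{logan}. Proposition~\ref{prop:gain} confirms this. Combined with his exact constants, which we have not used so far, the same argument reaches three smaller fields.

\begin{myremark}
Let $D=321$, $361$ or $404$, so that $h^+=1$. According to the computations of \cite[Table 1]{logan}, $(\delta(q)-\dim M_{2q})/q^3$ tends to $2/3$, $5/12$ or $23/36$ respectively. Every $u\ne1$ in $U$ is a square $\varepsilon^2$, and $D\le\operatorname{disc}\varepsilon\le(\tr\varepsilon^2)^3/2$ gives $\tr u\ge9$. So we may replace $n/7$ by $n/9$ in the definition of $\Delta_n$. In Lemma~\ref{lem:staircase} take $\alpha$ to be a root of $x^3-x^2-4x+1$, $x^3-x^2-6x+7$ or $x^3-x^2-5x-1$, and $\beta=\alpha^2$. Then $w$ and $\sqrt D/w$ exceed $3.95$, so for large $n$ we may replace $9n/4$ by $13n/5$. The limit of $\#B/q^3$ becomes $\frac12\int_{1/2}^1\min(6t-3,13t/5)^2\,dt>0.68$. Hence $H_K$ is of general type for these three fields too.
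\end{myremark}

To go further one would need more relations. Natural sources for them are the other modular curves $\tau\mapsto(m_1\tau,m_2\tau,m_3\tau)$, where $m\gg0$ lies in $A^{-1}$ and $N(mA)$ is small. We do not know whether they suffice for $D=316$, or for the nonprincipal class when $D=229$.

\end{document}
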